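\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newenvironment{parts}{\begin{enumerate}[label=\textbf{\alph*)},itemsep=0pt,topsep=2pt]}{\end{enumerate}}

\title{Three-manifolds that are tautly embedded in spheres}
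\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all compact taut three-dimensional submanifolds of spheres, in every codimension, up to M\"obius transformations. They form seven explicit families. This solves the geometric classification problem that Pinkall and Thorbergsson left open in 1989, when they found the seven diffeomorphism types. In particular, real projective 3-space has substantial taut embeddings of codimension three and four, which were the two undecided cases. We also show that a substantial taut $m$-manifold in a sphere of dimension larger than $m(m+1)/2$ is a real projective space embedded by quadratic forms, and that this bound is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In 1822 Charles Dupin described the surfaces whose lines of curvature are all circles. The compact ones are round spheres and inversions of tori of revolution, and no sphere cuts them into more than two pieces. Banchoff showed in 1970 that, up to M\"obius transformations, there is only one further closed surface with this property in any ambient dimension, namely the Veronese surface in $S^4$ \cite{ban}. In this article we prove the corresponding theorem in dimension three.

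By a \emph{submanifold} $M\subset S^n$ we mean a smooth, compact, connected and embedded one. It is \emph{substantial} if it lies in no hypersphere. It is \emph{taut} if the number of critical points of each nondegenerate height function equals the sum $\beta(M)$ of its Betti numbers modulo two \cite{cw}. Both notions are invariant under M\"obius transformations, and stereographic projection translates everything below to Euclidean space. We refer to \cite{cecil,crbook} for background.

Pinkall and Thorbergsson \cite{pt} proved that exactly seven closed 3-manifolds admit a taut embedding. They also determined the possible codimensions, except that codimensions three and four remained undecided for $\RP^3$. The classification of the embeddings themselves has remained open; see the accounts in \cite{chen} and \cite[Section~3]{gor}. Our main results are Theorem~\ref{thm:main}, Corollary~\ref{cor:rp3} and Theorem~\ref{thm:gap}, and their proofs are completed in \S\ref{sec:proofs}.

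\begin{definition}[models]
\label{def:models}
\emph{Cartan's hypersurface} is the isoparametric hypersurface of $S^4$ with three distinct principal curvatures.

A \emph{Veronese surface} is the image of $\RP^2$ in a round 4-sphere under a map whose six homogeneous components form a basis of the quadratic forms. If a Veronese surface $M'$ lies in the open hemisphere $\{(\rho,y)\in S^{n-1}\mid\rho>0\}$, then we call $\{(\rho e^{iu},y)\mid(\rho,y)\in M',\ u\in\R\}\subset S^n$ a \emph{rotated Veronese surface}.

For $0<\varphi\leq\pi/4$ the \emph{twisted cyclide} is
\[
K_\varphi:=\{e^{iu}(w\cos\varphi,\ \overline{w}\sin\varphi,\ s)\mid u,s\in\R,\ w\in\CC,\ |w|^2+s^2=1\}\subset S^5 .
\]

Let $a,b\in\R^3$ have nonnegative entries with $\sum a_i+\sum b_j=1$, and suppose that $a$ or $b$ has at least two nonzero entries. The \emph{weighted rotation group} is
\[
R_{a,b}:=\bigl\{\bigl(\sqrt{a_i+b_j}\,A_{ij}\bigr)_{i,j}\mid A\in\SO(3)\bigr\}\subset S^n,
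\]
where $n+1$ is the number of nonzero \emph{weights} $a_i+b_j$.

Let $U=U_1\oplus U_2\oplus U_3$ be the orthogonal sum of three copies of the Lorentz space $\R^{2,1}$. A two-dimensional subspace $Z\subset U$ is \emph{admissible} if its inner product is negative semidefinite and not zero, and if each nonzero vector of $Z$ has at least two timelike components. In this case $Z^\perp/(Z\cap Z^\perp)$ is a Lorentz space whose null lines form a sphere $S^4$ or $S^5$. The \emph{torus} $T_Z$ consists of the null lines $\spn(a_1,a_2,a_3)\cap Z^\perp$, where $a_i$ runs through the nonzero null vectors of $U_i$.
\end{definition}

\begin{theorem}
\label{thm:main}
A substantial three-dimensional submanifold of $S^n$ is taut if and only if it is M\"obius equivalent to a model in Table~\ref{tab:main}. Each listed value of $n$ occurs.
\end{theorem}

\begin{table}[!ht]
\caption{See Theorem~\ref{thm:main}. Here $Q_8$ is the quaternion group.}
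\label{tab:main}
\centering
\begin{tabular}{lll}
model & manifold & $n$\\\hline
round sphere & $S^3$ & 3\\
product of a round circle and a round 2-sphere & $S^1\times S^2$ & 4\\
hypersurface Lie equivalent to Cartan's & $S^3/Q_8$ & 4\\
torus $T_Z$ & $S^1\times S^1\times S^1$ & 4, 5\\
twisted cyclide $K_\varphi$ & $(S^1\times S^2)/\{\pm1\}$ & 5\\
rotated Veronese surface & $S^1\times\RP^2$ & 5, 6\\
weighted rotation group $R_{a,b}$ & $\RP^3$ & 5, 6, 7, 8
\end{tabular}
\end{table}

We do not use the results of \cite{pt}, so we also obtain a new proof for the middle column. The last row answers the question about $\RP^3$.

\begin{corollary}
\label{cor:rp3}
There is a substantial taut embedding of $\RP^3$ into $S^n$ if and only if $5\leq n\leq8$. The M\"obius classes of the images correspond one-to-one to the weight matrices $(a_i+b_j)$ with $n+1$ nonzero entries, up to transposition and permutations of rows and columns. In particular, they depend on $n-4$ parameters.
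\end{corollary}

\begin{example}
If $a=(\frac13,0,0)$ and $b=(\frac13,\frac13,0)$, then we obtain the taut embedding
\[
\SO(3)\to S^6,\qquad A\mapsto(\sqrt2A_{11},\sqrt2A_{12},A_{13},A_{21},A_{22},A_{31},A_{32})/\sqrt3
\]
of codimension three. The choice $a=b=(\frac14,\frac14,0)$ gives codimension four.
\end{example}

Kuiper \cite{kui} showed that a substantial taut $m$-manifold in $S^n$ satisfies $n\leq m(m+3)/2-1$. If equality holds, then it is a Veronese embedding of $\RP^m$ \cite{lp,cw}. The following theorem covers the $m-1$ largest values of $n$ instead of only the largest.

\begin{theorem}
\label{thm:gap}
If $M\subset S^n$ is a substantial taut submanifold of dimension $m\geq3$ and $n>m(m+1)/2$, then $M$ is the image of an embedding $\RP^m\to S^n$ whose homogeneous components are quadratic forms. This fails for $n=m(m+1)/2$.
\end{theorem}

The proofs rest on the circles that occur as critical sets of height functions. We follow such a circle through its complex points and record the degrees of its normal bundle. In dimension three there are only four possibilities, and together with the second fundamental form they determine the model.

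\begin{remark}[earlier work]
Many members of our families are known. Rotated submanifolds and taut tori appear in \cite{pin2,pt}, and $K_{\pi/4}$ is a focal set of an isoparametric hypersurface. The maps that define $R_{a,b}$ are among the quadratic harmonic maps of $S^3$ classified by Toth \cite{toth}, and for $a=0$ their images occur as taut or Dupin submanifolds in \cite{pt2,or}. The local theory of Dupin submanifolds with flat normal bundle is developed in \cite{pin1,dft}, and \S\ref{sec:flat} builds on the Lie geometric approach of \cite{pin1,lie}. The passage from rational curves with normal bundle $\cO(1)^{m-1}$ to projective connections in \S\ref{sec:quad} is an idea from twistor theory \cite{hit}.
\end{remark}

\section{Curvature circles}
\label{sec:circles}

In this section we recall the facts about taut submanifolds that we need, and we attach a type to each curvature circle. Except in \S\ref{sec:construct}, $M\subset S^n$ is a substantial taut submanifold of dimension $m\geq3$ with induced metric $g$.

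Let $V:=\R^{n+1,1}$ with $\ip{\xi,\xi}=-\xi_0^2+\xi_1^2+\dots+\xi_{n+1}^2$. We put $f(x):=(1,x)$ and $h_\xi:=\ip{\xi,f}$ for $x\in M$ and $\xi\in V$. The space
\[
N_x:=\{\xi\in V\mid h_\xi(x)=0,\ dh_\xi(x)=0\}
\]
has dimension $r:=n+1-m$. For $\xi\in N_x$ the Hessian of $h_\xi$ at $x$ is $H_\xi=\ip{\xi,\alpha}$, where $\alpha$ is the second fundamental form of $M$ in $\R^{n+1}$. We call $S_x:=\{H_\xi\mid\xi\in N_x\}$ the \emph{shape space}. It contains $g=-H_{f(x)}$.

\begin{known}
\label{thm:A}
\leavevmode
\begin{parts}
\item $M$ is real analytic and lies in an algebraic set of dimension $m$.
\item Each connected component of the critical set of $h_\xi$ is a taut submanifold whose tangent spaces are the kernels of the Hessian. A one-dimensional component is a round circle.
\item The map $\xi\mapsto H_\xi$ is injective on $N_x$, so that $\dim S_x=r$ for all $x\in M$.
\end{parts}
\end{known}

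\begin{proof}
For a) see \cite{ccj} if $m\leq4$, and \cite{chi,wie} for all $m$. Assertion b) is Ozawa's theorem \cite{oza} together with the case of curves in \cite{ban}. Assertion c) is due to Kuiper \cite{kui}. It applies at every point, because $h_{f(x)}$ has a nondegenerate maximum at $x$.
\end{proof}

\begin{remark}
\label{rmk:cont}
If an analytic map from a connected manifold to $S^n$ sends a nonempty open set into $M$, then its whole image lies in $M$. In particular, two compact connected analytic submanifolds that share an open subset are equal.
\end{remark}

Let $E$ be the set of pairs $(x,\xi)$ such that $\xi\in N_x$ and $H_\xi$ has a one-dimensional kernel, and let $E_x$ be its fiber over $x$. The \emph{direction map} $E_x\to\PP(T_xM)$ sends $\xi$ to this kernel. The \emph{curvature circle} $C$ of $(x,\xi)\in E$ is the component through $x$ of the critical set of $h_\xi$.

The span $P$ of $f(C)$ is a three-dimensional Lorentz space, and $W:=(P+\R\xi)^\perp$ is a Euclidean space of dimension $r$. For $y\in C$ we embed $\nu_y:=T_yM/T_yC$ into $W$ by applying $df$ and projecting along $P$. The Hessian of $h_\xi$ at $y$ is nondegenerate on $\nu_y$, so it has an inverse $B_y\in S^2\nu_y\subset S^2W$. We contract tensors with vectors by means of the inner product.

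\begin{lemma}
\label{lem:key}
Let $(x,\xi)\in E$.
\begin{parts}
\item $E$ is a manifold, and a neighborhood of $(x,\xi)$ projects onto a locally closed manifold $Y\subset V$ with $T_\xi Y=P^\perp$. Moreover, $T_\xi E_x=N_x\cap P^\perp$.
\item If $\xi(s)$ is a curve in $Y$ with $\xi(0)=\xi$ and $\xi'(0)=w$, then its curvature circles move with normal velocity $J_w(y):=-B_yw$, and
\[
\ip{\xi''(0),f(y)}=B_y(w,w)\quad\text{for all }y\in C.
\]
Thus $B_y$ depends linearly on $f(y)\in P$.
\item The velocities $J_w(y)$ span $\nu_y$ for all $y\in C$. In particular, the curvature circles of the pairs near $(x,\xi)$ have no common point.
\item If $w\in T_\xi E_x$, then $J_w(x)=0$, and the derivative of $J_w$ along $C$ at $x$ equals the derivative of the direction map along $w$.
\end{parts}
\end{lemma}

\begin{proof}
The function $\det H_\xi$ has nonzero derivative in the direction $f(x)\in N_x$, so $E$ is a manifold of dimension $m+r-1=n$. The differential of $(x,\xi)\mapsto\xi$ can only annihilate vectors $(v,0)$ with $H_\xi(v,\cdot)=0$, and its fiber contains $C\times\{\xi\}$. Hence this map has constant rank $n-1$, and its local fibers are arcs of curvature circles. A circle is determined by its 2-jet at a point, so curvature circles depend analytically on the point of $E$.

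Let $y(s)$ be a point on the circle of $\xi(s)$, with $y(0)=y$ arbitrary in $C$. The function $h_{\xi(s)}$ and its differential vanish at $y(s)$. Differentiation gives
\[
\ip{\xi'(s),f(y(s))}=0\qquad\text{and}\qquad H_\xi(y'(0),\cdot)=-dh_w .
\]
The first equation shows that $T_\xi Y\subset P^\perp$, and a) follows by comparing dimensions. The second says that $y'(0)=-B_yw$ in $\nu_y$. Differentiating the first once more, we find $\ip{\xi''(0),f(y)}=-dh_w(y'(0))=B_y(w,w)$. This proves b). Assertion c) holds because $B_y$ is nondegenerate on $\nu_y$.

For d), let $v$ be tangent to $C$ at $x$. Since $dh_w(x)=0$, the derivative of $J_w$ along $v$ is $-B_xH_w(v,\cdot)$. We obtain the same vector for $v'(0)$ if we differentiate $H_{\xi(s)}(v(s),\cdot)=0$.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $Q(t)$ be a symmetric tensor of generic rank $k$ whose entries are real quadratic forms in $t\in\R^2$. Then $Q=\sum_{i,j=1}^kc_{ij}\,u_iu_j$, where the $u_i(t)$ are real homogeneous vector polynomials of degrees $d_1\leq\dots\leq d_k$ that are linearly independent for every complex $t\neq0$, and where $c_{ij}$ is a form of degree $2-d_i-d_j$. Moreover, $d_1+\dots+d_k\leq k$.
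\end{lemma}

\begin{proof}
The images of $Q(t)$ extend to a subbundle of a trivial bundle on $\PP^1$, which splits over $\R$ as $\bigoplus\cO(-d_i)$. The determinant of $(c_{ij})$ is a nonzero form of degree $2k-2\sum d_i$.
\end{proof}

\begin{definition}
Let $F\colon\R^2\to P$ be a homogeneous quadratic map that sends the unit circle twice around $f(C)$. By Lemma~\ref{lem:key}b there is a tensor $B(t)$, quadratic in $t$, that equals $B_y$ when $F(t)=f(y)$. The \emph{type} of the curvature circle is the sequence $(d_1,\dots,d_{m-1})$ that Lemma~\ref{lem:split} assigns to $B(t)$.
\end{definition}

Suppose that $m=3$. Since $\det(c_{ij})$ has no real zeros, the type is $(1,1)$ or occurs in Table~\ref{tab:types}. For type $(0,1)$ the constant $c_{22}$ is nonzero, as otherwise the determinant would be minus the square of a linear form, and we completed the square. For type $(0,2)$ we have $c_{22}=0$, and we absorbed $c_{11}$ into $u$.

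\begin{table}[!ht]
\caption{The types other than $(1,1)$. The vector $z$ is constant.}
\label{tab:types}
\centering
\begin{tabular}{lll}
type & $\nu_y$ & $B(t)$\\\hline
$(0,0)$ & constant & \\
$(0,1)$ & $\spn(z,u(t))$ with $u$ linear & $q(t)\,z^2+c\,u(t)^2$ with $q$ definite and $c\neq0$\\
$(0,2)$ & $\spn(z,u(t))$ with $u$ quadratic & $z\,u(t)+u(t)\,z$
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:types}
Let $C$ be the curvature circle of $(x,\xi)\in E$.
\begin{parts}
\item If the direction map is a submersion at $\xi$, then $C$ has type $(1,\dots,1)$. If $C$ has type $(0,\dots,0)$, then the direction map has zero derivative at $\xi$.
\item If $m=3$, then $M$ is nonorientable along $C$ if and only if $C$ has type $(0,1)$.
\item Suppose that $m=r=3$ and that $C$ does not have type $(1,1)$. Then $\xi$ is not a flex of the plane cubic $\{\det H=0\}\subset\PP(N_x)$ if and only if $C$ has type $(0,1)$. Here the points of a line count as flexes.
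\end{parts}
\end{lemma}

\begin{proof}
a) Each $w\in T_\xi E_x$ is orthogonal to $\nu_x$. If $z=u_i$ is constant, then $dh_w(z)=0$ along $C$ and so $H_w(v,z)=0$ for $v\in T_xC$. By the proof of Lemma~\ref{lem:key}d, the derivative of the direction map takes its values in the $H_\xi$-orthogonal complement of $z$. This proves the second claim. For a submersion it shows that all $d_i\geq1$, and thus all $d_i=1$ by Lemma~\ref{lem:split}.

b) Going once around $C$ replaces $t$ by $-t$, which multiplies the frame vector $u_i$ by $(-1)^{d_i}$.

c) Let $\xi(s)$ parametrize the cubic and put $w:=\xi'(0)$. As $\spn(\xi,w)=N_x\cap P^\perp$, we have a flex if and only if $\xi''(0)\in P^\perp$. By Lemma~\ref{lem:key}b this means that $B(t)(w,w)=0$ for all $t$. Since $w\perp\nu_x$, this holds for the types $(0,0)$ and $(0,2)$. For type $(0,1)$ the vectors $z$, $u(1,0)$, $u(0,1)$ form a basis of $W$, so $B(t)(w,w)=c\ip{u(t),w}^2$ does not vanish identically.
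\end{proof}

\begin{lemma}
\label{lem:int}
Let $m=3$, let $D$ be a local plane field on $M$, and let $E'\subset E$ be open. Suppose that on $E'$ the direction map has nonzero derivative and takes its values in $D$, and that type $(1,1)$ does not occur. Then $D$ is integrable on the image of $E'$ in $M$. If all types on $E'$ are $(0,2)$, then the leaves are open subsets of round 2-spheres.
\end{lemma}

\begin{proof}
Let $C$ be the curvature circle of $(x,\xi)\in E'$. Its type is $(0,1)$ or $(0,2)$. If $w\perp z$, then $J_w(t)$ is a multiple of $u(t)$ in the first case, and a multiple of $z$ in the second. We apply Lemma~\ref{lem:key}d at each point of $C$ near $x$, and find that $D/TC$ is spanned by $u(t)$ and by $z$, respectively.

Choose $w\in T_\xi E_x$ such that $J_w$ has nonzero derivative at $x$. Near $x$ the field $J_w$ is tangent to $D$, and it is the velocity of a family of curves tangent to $D$. If $D=\ker\theta$, it follows that $d\theta(TC,J_w)=0$. Hence $d\theta|_D$ vanishes at the points of $C$ near $x$, and by continuity at $x$.

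For type $(0,2)$ we may assume that $|z|=1$. The unit normal $e$ of $C$ in the leaf satisfies $df(e)=z+\lambda f$ for a function $\lambda$, because $df(e)-z$ lies in $P$ and is orthogonal to $f$ and $df(TC)$. Differentiating along $C$, we see that the second fundamental form of the leaf vanishes on $(TC,e)$. This holds for an open set of orthogonal pairs of directions at each point, so the leaf is totally umbilic.
\end{proof}

\section{Constructing taut submanifolds}
\label{sec:construct}

In this section we verify that the models are taut. We use the following form of the invariance of tightness under projections.

\begin{lemma}
\label{lem:crit}
Let $M\to S^n$ be an immersion of a closed connected manifold, and let $\rho$ be a smooth function without zeros. Suppose that a finite-dimensional space of smooth functions contains $1$ and all $\rho h_\xi$, and that almost all of its members have at most $\beta(M)$ critical points. Then the immersion is a taut embedding.
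\end{lemma}

\begin{proof}
A basis of the space defines a tight immersion. Hence each set $\{h_\xi\leq0\}$ injects into $M$ in \v{C}ech homology modulo two. This property characterizes taut immersions, and taut immersions are embeddings \cite[Chapters~1 and~2]{crbook}.
\end{proof}

We now fix notation for the tori. Let $Z\subset U$ be any two-dimensional subspace whose inner product is negative semidefinite and not zero. Write $a_i(u_i):=(1,\cos u_i,\sin u_i)\in U_i$. For a basis $\varepsilon,\varepsilon'$ of $Z$, let $\mu=(\mu_1,\mu_2,\mu_3)$ be the cross product of $(\ip{\varepsilon,a_i})_i$ and $(\ip{\varepsilon',a_i})_i$. Then
\begin{equation}
\label{eqn:torus}
G:=\mu_1a_1+\mu_2a_2+\mu_3a_3\in Z^\perp,\qquad\ip{G,G}=0,\qquad\ip{\partial_iG,\partial_jG}=\delta_{ij}\,\mu_i^2 ,
\end{equation}
and $\mu_i$ does not depend on $u_i$. If $\mu\neq0$, then $G\notin Z$, since $G$ is nonzero and orthogonal to all $a_i$. So $G$ defines a map to the sphere on $\{\mu\neq0\}$.

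We have $\mu_3=0$ exactly when some nonzero vector of $Z$ is orthogonal to $a_1$ and $a_2$. A vector of $U_i$ is orthogonal to some $a_i$ exactly when it is not timelike. Hence $Z$ is admissible if and only if none of the $\mu_i$ has a zero.

\begin{proposition}
\label{prp:models}
The models in Table~\ref{tab:main} are taut, and each listed value of $n$ occurs for a substantial one.
\end{proposition}

\begin{proof}
The sphere is taut. The next two models are compact embedded proper Dupin hypersurfaces, and these are taut by \cite{tho}. For the others we apply Lemma~\ref{lem:crit}.

For $R_{a,b}$ we take the affine functions on $\SO(3)$. They lift to the quadratic forms on $S^3$, so a general one has four critical points. The functions $1$ and $A_{ij}$ are linearly independent, and the number of nonzero weights takes each value from six to nine.

The six real coordinates of $K_\varphi$ form a basis of the bilinear forms on $S^1\times S^2\subset\R^2\times\R^3$. A general bilinear form has four critical points on $(S^1\times S^2)/\{\pm1\}$, given by its singular vectors.

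For a rotated Veronese surface we divide all height functions by $\rho$. The results are sums of a linear function on $S^1$ and a function $q/\rho$ on $\RP^2$, where $q$ is a quadratic form and $\rho$ is now a fixed definite one. A general such sum has $2\cdot3$ critical points. We obtain $n=5$ by moving a Veronese surface into a hemisphere of $S^4$, and $n=6$ from the product of a circle and a Veronese surface.

For admissible $Z$ the map defined by $G$ is an immersion by (\ref{eqn:torus}). Fix a timelike $\eta\in Z^\perp$ and consider the functions $\ip{\xi,G}/\ip{\eta,G}$ with $\xi\in U$. At a point with value $-t$ there is a unique $\varepsilon\in Z$ such that $\xi+t\eta+\varepsilon$ is orthogonal to $a_1,a_2,a_3$. The point is critical if and only if this vector is also orthogonal to $a_1',a_2',a_3'$, which means that its components are multiples of $a_1,a_2,a_3$. The product of the three null cones has codimension three and degree eight. So for general $\xi$ it meets $\xi+\R\eta+Z$ in at most eight points, none of which has a zero component. Thus there are at most eight critical points.

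If $\ip{\xi,G}$ vanishes identically, then at a given point $\xi+\varepsilon=\sum c_ia_i$, and the second derivatives give $c_i\mu_i=0$. Hence $\xi\in Z$, and $T_Z$ is substantial. Finally, let $\tau,\sigma\in\R^{2,1}$ be orthogonal unit vectors with $\tau$ timelike. For $0\leq c\leq2$ the vectors
$\bigl((x-y)\tau,\ (x+y)\tau,\ \sqrt c\,x\sigma+\sqrt8\,y\tau\bigr)$
form an admissible subspace. It has $n=4$ if $c=2$ and $n=5$ otherwise.
\end{proof}

\section{Projective spaces}
\label{sec:quad}

In this section we show that a curvature circle of type $(1,\dots,1)$ forces $M$ to be a projective space, provided that the shape spaces are not too small.

We call $S_x$ \emph{commutative} if it is diagonal in some orthonormal basis. For $m=3$ we call $S_x$ \emph{split} if it is not commutative and there is an orthogonal decomposition $T_xM=D\oplus L$ into a plane and a line with $\alpha(D,L)=0$. In this case $\alpha$ is injective on $S^2D$, and $L$ is the common kernel of the commutators of the shape operators. We will use the classical fact that the members of a pencil of singular conics have a common line or a common singular point. In this section we assume:
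\begin{equation}
\label{eqn:hyp}
r\geq\tbinom m2+2,\quad\text{or}\quad m=3\text{ and $S_x$ is not commutative on a dense open set.}
\end{equation}

\begin{lemma}
\label{lem:gamma}
On a dense open subset of $M$ the map $\alpha_v:=\alpha(v,\cdot)$ is injective for general $v$, and there is an analytic symmetric tensor $\Gamma$ such that
\begin{equation}
\label{eqn:gamma}
\nabla\alpha(v,v,v)=\alpha(v,\Gamma(v,v))\quad\text{for all tangent vectors }v.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $H_\xi(v,\cdot)=0$. By Theorem~\ref{thm:A}b there is a curve $\gamma$ in the critical set of $h_\xi$ with $\gamma'(0)=v$, and $\ip{\xi,\alpha(\gamma',\cdot)}=0$ along it. Differentiating $\ip{\xi,\alpha(\gamma',\gamma')}=0$ gives $\ip{\xi,\nabla\alpha(v,v,v)}=0$. Therefore
\begin{equation}
\label{eqn:dupin}
\nabla\alpha(v,v,v)\in\operatorname{im}\alpha_v\quad\text{for all real }v .
\end{equation}
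If $\alpha_v$ is injective for general $v$, then (\ref{eqn:gamma}) has a unique solution that is rational and homogeneous of degree two in $v$. We have to show that it is a polynomial. It is then analytic in $x$, being the unique solution of a linear system with analytic coefficients.

Let $S_x^\perp\subset S^2T_xM$ be the annihilator of $S_x$. For complex $v$, the map $\alpha_v$ fails to be injective exactly when $v$ divides a nonzero element of $S_x^\perp\otimes\CC$.

\emph{Case 1: $r\geq\binom m2+2$.} Then $\dim S_x^\perp\leq m-2$, so these $v$ form a set of codimension at least two. A rational function that is regular outside such a set is a polynomial.

In the remaining cases $m=3$. Since $S_x$ is not commutative, some shape operator $A_1$ has simple eigenvalues. Otherwise $S_x$ would contain the squares of two independent linear forms, whose difference has simple eigenvalues. Choose a shape operator $A_2$ that does not commute with $A_1$, and put $\Delta(v):=\det(v,A_1v,A_2v)$. In an eigenbasis of $A_1$, the coefficient of $v_i^2v_j$ in $\Delta$ is a nonzero multiple of $(A_2)_{ki}$, where $\{i,j,k\}=\{1,2,3\}$. Hence $\Delta\neq0$, and $\alpha_v$ is injective for general $v$. Among noncommutative shape spaces, being split is a closed condition. So it suffices to treat the following three cases.

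\emph{Case 2: $S_x$ is split on an open set.} Write $v=y+s\ell$, where $y\in D$ and $\ell$ is a unit field in $L$. The right hand sides of (\ref{eqn:gamma}) with polynomial $\Gamma$ are the expressions $\alpha(y,\Gamma_D)+s\,\Gamma_L\,\alpha(\ell,\ell)$, where $\Gamma_D\in D$ and $\Gamma_L\in\R$ are quadratic in $(y,s)$. We expand $\nabla\alpha(v,v,v)$ in powers of $s$, using that $\nabla\alpha$ is symmetric. The terms of degree zero and three have the required form by (\ref{eqn:dupin}); for degree zero we use that $\alpha_y$ is injective on $D\otimes\CC$ for all complex $y\neq0$. Differentiating $\alpha(D,L)=0$ gives
\[
\nabla\alpha(w,y,\ell)=g(y,\nabla_w\ell)\,\alpha(\ell,\ell)-\alpha(y,\nabla_w\ell).
\]
With $w=y$ and $w=\ell$ this settles the other two terms.

\emph{Case 3: $r=3$ and $S_x$ is not split.} Here $\Delta(v)$ is the determinant of $\alpha_v$. By (\ref{eqn:dupin}) and Cramer's rule, the polynomial $\Delta\cdot\Gamma$ vanishes at the real zeros of $\Delta$. So it is enough to show that $\Delta$ is reduced and that real points are Zariski dense in each of its components. The eigenvectors of $A_1+sA_2$ form three mutually orthogonal real analytic arcs in $\{\Delta=0\}$. None is constant, because there is no common eigenvector. If one of them does not lie in a line, then its Zariski closure is an irreducible cubic, or an irreducible conic with a real residual line. Otherwise they lie in three lines. These are distinct, since two arcs in one line would make the third constant.

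\emph{Case 4: $r=4$ and $S_x$ is not split.} If the pencil $S_x^\perp$ has only finitely many singular members, then we argue as in Case~1. A common line would make $S_x$ split. Thus we may assume that there is a common singular point. Then in suitable coordinates $v=(s,y)\in\R\times\R^2$ the space $S_x$ is spanned by $s^2$, $sy_1$, $sy_2$ and $|y|^2$. With $\Gamma(v,v)=(\sigma,\pi)$, equation (\ref{eqn:gamma}) reads
\[
s\sigma=F_1,\qquad s\pi+\sigma y=F_2,\qquad y\cdot\pi=F_3
\]
for certain polynomials $F_i$. Both $s\sigma$ and $|y|^2\sigma=y\cdot F_2-sF_3$ are polynomials, hence so are $\sigma$ and $s\pi=F_2-\sigma y$. On $\{s=0\}$ the last vector is orthogonal to $y$ by the third equation, and parallel to $y$ by (\ref{eqn:dupin}). So it vanishes there, and $\pi$ is a polynomial.
\end{proof}

We will use Kodaira's theorem \cite{kod}: if the normal bundle $\mathcal{V}$ of a compact complex submanifold satisfies $H^1(\mathcal{V})=0$, then the nearby compact submanifolds form a complex manifold, whose tangent spaces are the spaces of sections of their normal bundles.

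\begin{proposition}
\label{prp:quad}
If (\ref{eqn:hyp}) holds and some curvature circle $C$ has type $(1,\dots,1)$, then $M$ is the image of an embedding $\phi\colon\RP^m\to S^n$ defined by a homogeneous quadratic map $q\colon\R^{m+1}\to V$. Moreover, a general tangent direction of $M$ is tangent to only one circle in $M$.
\end{proposition}

\begin{proof}
\emph{Step 1: deforming the circle.} Let $Y_\CC$ be a small connected complexification of $Y$. The planes $(T_\xi Y_\CC)^\perp$ cut smooth conics out of the complex quadric $\{\ip{p,p}=0\}$. Let $\mathcal{E}\to Y_\CC$ be this family of conics. Its evaluation map to the quadric has rank at most $m$ on the real locus, and hence everywhere.

Along the complex conic $C_\CC$, the normal part of the differential is $w\mapsto-B(t)w$ by Lemma~\ref{lem:key}b and analytic continuation. For type $(1,\dots,1)$ the matrix $(c_{ij})$ is constant, so $B(t)$ has rank $m-1$ for all complex $t\neq0$. Thus the evaluation map has constant rank $m$ near the compact curve $C_\CC$, which it embeds. It therefore maps a small neighborhood of $C_\CC$ onto a complex $m$-manifold, whose real locus agrees with $M$ near $C$. The normal bundle of $C_\CC$ in this manifold is the image of $B(t)$ in $W\otimes\cO(2)$, which is $\cO(1)^{m-1}$.

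By Kodaira's theorem, $C_\CC$ moves in a $(2m-2)$-dimensional family of conics, and nearby members have the same normal bundle. The real members are circles in $M$. A section of $\cO(1)^{m-1}$ is determined by its 1-jet at a point, so their tangent directions fill an open subset of $\PP(TM)$. On each of these circles the normal velocities of the family are the fields
\begin{equation}
\label{eqn:jac}
\Phi(t)(c_0+tc_1),\qquad c_0,c_1\in\R^{m-1},
\end{equation}
where $\Phi$ is a frame and $t$ now denotes an affine coordinate on the conic.

\emph{Step 2: straightening the circles.} Let $\gamma$ parametrize a circle in $M$, and put $v:=\gamma'$ and $a:=\nabla_vv$. The normal component of $\gamma'''$ is $\nabla\alpha(v,v,v)+3\alpha(v,a)$. As $\gamma$ is planar, it is a multiple of $\alpha(v,v)$. So wherever $\Gamma$ is defined and $\alpha_v$ is injective, $\gamma$ is an unparametrized geodesic of the torsion-free connection $\nabla+\frac13\Gamma$. This proves the last assertion of the proposition.

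Let $R$ be the curvature of this connection. In an affine parameter $\sigma$, the fields (\ref{eqn:jac}) satisfy $J''+R(J,v)v=0$ modulo $v$. Since both $\Phi$ and $t\Phi$ are solutions, we get $t''\Phi+2t'\Phi'=0$. Thus $\Phi$ is $|t'|^{-1/2}$ times a parallel frame, and $R(\cdot,v)v$ is scalar modulo $v$. Hence $R(w,v)v\in\spn(v,w)$ for all $w$ and an open set of $v$, and so for all $v$ and $w$ over an open subset of $M$. This says that the projective Weyl tensor vanishes. As $m\geq3$, there are local coordinates $x\in\R^m$ in which the geodesics are straight lines.

We repeat the computation for the flat connection of these coordinates. It shows that $|t'|^{-1/2}$ is an affine function of $\sigma$. Therefore $t$ is a fractional linear function of $\sigma$.

\emph{Step 3: the parametrization is quadratic.} For an open set of pairs $(x,v)$ we now have a polynomial $\lambda(\sigma)$ with $\lambda(0)=1$ such that $\lambda(\sigma)f(x+\sigma v)$ is a polynomial of degree at most two. Its first component is $\lambda$ itself. Put $\omega(x,v):=\lambda'(0)$. The third derivative gives
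\[
3\,\omega(x,v)\ip{\xi,\partial_v^2f}=-\ip{\xi,\partial_v^3f}\quad\text{for all }\xi\in N_x .
\]
The forms in $S_x$ have no common factor, because $g$ is irreducible and $r\geq2$. So $\omega$ is linear in $v$, and $\lambda''(0)=\partial_v\omega+\omega^2$ is quadratic in $v$. Take $x$ as the origin. Then there is a single polynomial $q_0$ of degree at most two with $\lambda(\sigma)=q_0(\sigma v)$ for an open set of $v$. Hence $q_0f$ agrees with its Taylor polynomial of order two on an open set. Homogenizing this polynomial, we obtain a quadratic map $q$ with $\ip{q,q}=0$ that parametrizes an open subset of $M$.

\emph{Step 4: it is an embedding.} We have $|q_i|\leq|q_0|$ for all $i$. If $q_0$ were indefinite, then all $q_i$ would be multiples of $q_0$. If $q_0$ were semidefinite with a kernel, then $q$ would factor through the quotient by this kernel. Both are impossible for a map of rank $m$. So $q_0$ is definite, and $\phi$ maps all of $\RP^m$ into $M$ by Remark~\ref{rmk:cont}.

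Let $p$ be a nonzero value of $q$. The form $-\ip{p,q}$ is positive semidefinite, and the fiber of $\phi$ over $[p]$ is given by its kernel $K$. If $k:=\dim K=1$, then $\phi$ is also immersive at this point, since the Hessian of this form is a positive multiple of the pulled back metric.

Suppose that $k\geq2$, and let $K'$ be a complement of $K$. The forms $\ip{\xi,q}$ with $\xi\perp p$ vanish on $K$, and they span a space of dimension $n+1$. For $a\in K$ and $y\in K'$, the polarization $q(a,y)\in p^\perp/\R p$ is tangent to $M$. If these vectors span a space of dimension $j\leq m$, then
\[
n+1\leq j+\dim S^2K'\leq m+\tbinom m2 .
\]
By (\ref{eqn:hyp}) this is only possible if $m=3$, $n=5$, $k=2$ and $j=3$. From $\ip{q,q}=0$ we get $2|q(a,y)|^2=-\ip{q(a),q(y)}$, which is a product of positive definite forms in $a$ and in $y$. So in suitable bases, the induced form on $K\otimes K'$ is $|X|^2+2\kappa\det X$ for some $\kappa$. Its rank $j$ is two or four, which is a contradiction. Thus $\phi$ is an embedding, and its image is open and closed in $M$.
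\end{proof}

The second half of the next proof recovers Toth's description of the quadratic harmonic maps of $S^3$ \cite{toth}.

\begin{lemma}
\label{lem:weights}
If $m=3$ in Proposition~\ref{prp:quad}, then $M$ is M\"obius equivalent to some $R_{a,b}$. The weight matrix is unique up to transposition and permutations of rows and columns.
\end{lemma}

\begin{proof}
Extend $q$ to a linear map $S^2\R^4\to V$. For a positive definite tensor $X=\sum\lambda_ie_i^2$ of determinant one we put
\[
\psi(X):=-\ip{q(X),q(X)}=\sum_{i\neq j}\lambda_i\lambda_j\,\bigl(-\ip{q(e_i),q(e_j)}\bigr).
\]
As $\phi$ is injective, the coefficients are positive for every basis $(e_i)$, and they have a positive lower bound on orthonormal bases. A bound on $\psi$ thus bounds all products $\lambda_i\lambda_j$ with $i\neq j$ from above, hence also from below, and so it bounds the $\lambda_i$. Therefore $\psi$ attains a minimum. It is strictly convex along the curves $\lambda_i=e^{c_is}$, which join any two such tensors. Hence the minimum is its only critical point.

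Choose coordinates on $\R^4$ in which the minimum is the identity $I$, and apply a Lorentz transformation that moves $q(I)$ to the time axis. Criticality means that $q(I)\perp q(X)$ for all traceless $X$. So after scaling, $q_0=|x|^2$ and the other components of $q$ are traceless forms. Under $\RP^3=\SO(3)$ the traceless forms are the linear functions of the matrix $A$. Thus $\phi$ is linear in $A$, and up to an isometry it is determined by the quadratic form $|\phi(A)|^2$, which equals one on $\SO(3)$.

Under $\SO(3)\times\SO(3)$ the quadratic forms on $\R^3\otimes\R^3$ decompose into the distinct irreducible representations $1\otimes1$, $5\otimes1$, $1\otimes5$, $5\otimes5$ and $3\otimes3$. The first three are constant on $\SO(3)$. The last two are not, as $A_{11}^2$ and $A_{11}A_{22}-A_{12}A_{21}$ show. Hence $|\phi(A)|^2=\operatorname{tr}(A^{\top}aA)+\operatorname{tr}(AbA^{\top})$ for symmetric matrices $a$ and $b$. After diagonalizing them we obtain $\sum(a_i+b_j)A_{ij}^2$. The weights are nonnegative, so adding a constant to $a$ and subtracting it from $b$ makes all $a_i$ and $b_j$ nonnegative. As $n\geq5$, at least six weights are nonzero, and thus $a$ or $b$ has at least two nonzero entries.

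By the last assertion of Proposition~\ref{prp:quad}, a M\"obius equivalence between two weighted rotation groups preserves the lines of $\RP^3$, so it induces a projective transformation. This transformation preserves the critical point $I$ of $\psi$, so it is orthogonal, and the M\"obius transformation is an isometry. The group $\operatorname{PO}(4)$ acts on $\SO(3)$ by left and right translations and by transposition, which proves uniqueness.
\end{proof}

\section{Rotated Veronese surfaces and twisted cyclides}
\label{sec:non}

In this section we assume that $m=3$, that $S_x$ is not commutative on a dense open set, and that no curvature circle has type $(1,1)$. We first exclude all but two kinds of shape spaces, and then identify $M$ for each kind.

\begin{lemma}
\label{lem:shape}
On some nonempty open subset of $M$, either $S_x$ is split at every point, or at every point there is a basis $\theta,y_1,y_2$ of $T_x^*M$ such that
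\begin{equation}
\label{eqn:arrow}
S_x=\spn(\theta^2+y_1^2+y_2^2,\ \theta y_1,\ \theta y_2).
\end{equation}
\end{lemma}

\begin{proof}
Since being split is a closed condition, it suffices to show that each noncommutative $S_x$ is split or of the form (\ref{eqn:arrow}).

Suppose that $r\geq4$. By Lemma~\ref{lem:types}a and Sard's theorem, almost no direction $v$ is a value of the direction map. For these $v$, the forms in $S_x$ that annihilate $v$ have rank at most one, so they span a space of dimension at most one. This dimension is at least $r-3$. Hence $r=4$, and $S_x$ contains infinitely many nonproportional squares. So the pencil of conics $S_x^\perp$ has infinitely many base points and thus a common line, which means that $S_x$ is split.

Suppose that $r=3$ and that the cubic $\{\det H=0\}\subset\PP(N_x)$ is irreducible. It has nine, three or one complex flexes at smooth points, so one of them, say $\xi$, is real. At a smooth point $H_\xi$ has rank two, so $\xi\in E_x$. The nearby real points are not flexes, and their circles have type $(0,1)$ by Lemma~\ref{lem:types}c. By Lemma~\ref{lem:types}b, $M$ is nonorientable along them, and by continuity also along the circle of $\xi$. So this circle has type $(0,1)$ as well, which contradicts Lemma~\ref{lem:types}c.

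Hence the cubic contains a real line, and $S_x$ is spanned by $g$ and a pencil of singular forms. If these forms have a common kernel, then $S_x$ is split. Otherwise the pencil is $\spn(\theta y_1,\theta y_2)$ for a basis $\theta,y_1,y_2$. Modulo this pencil, $g$ is a positive multiple of $\theta^2$ plus a positive definite form in $y_1,y_2$, which gives (\ref{eqn:arrow}).
\end{proof}

\begin{known}[Schicho \cite{sch}, Koll\'ar \cite{kol}, Lubbes {\cite[Theorems~1 and~3]{lub}}]
\label{thm:B}
An irreducible real algebraic surface in a sphere that contains infinitely many circles through a general point is a round 2-sphere or a Veronese surface.
\end{known}

\begin{proposition}
\label{prp:rot}
If $S_x$ is split on an open set, then $M$ is M\"obius equivalent to a rotated Veronese surface.
\end{proposition}

\begin{proof}
We have $r\in\{3,4\}$. The forms in $S_x$ that annihilate $L$ span a space of dimension $r-1\geq2$, so one of them has rank two. Hence the integral curves of $L$ are arcs of curvature circles. The restriction $S_x\to S^2D^*$ is surjective, and a general form that restricts to a square on $D$ is nonzero on $L$. So a general direction in $D$ is tangent to a curvature circle, which locally stays tangent to $D$.

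If $r=3$, then $D$ is integrable by Lemma~\ref{lem:int}. If $r=4$, then $\alpha(\ell,\ell)\notin\alpha(S^2D)$ for a unit field $\ell$ in $L$. For a frame $e_1,e_2$ of $D$, the Codazzi equation $\nabla\alpha(e_1,e_2,\ell)=\nabla\alpha(e_2,e_1,\ell)$ gives $g([e_1,e_2],\ell)\,\alpha(\ell,\ell)\in\alpha(S^2D)$. So $D$ is integrable in this case too.

Choose coordinates $(u,y_1,y_2)$ adapted to $L$ and $D$. Since $\alpha(D,L)=0$, we can write $f_{ui}=\gamma_if_u+\sum_j\kappa_i^jf_j$. The normal component of $f_{u12}=f_{u21}$ is
\[
\kappa_1^2\,\alpha(\partial_2,\partial_2)+(\kappa_1^1-\kappa_2^2)\,\alpha(\partial_1,\partial_2)-\kappa_2^1\,\alpha(\partial_1,\partial_1)=0,
\]
so $\kappa_i^j=\kappa\delta_i^j$. The vector $p:=f_u-\kappa f$ satisfies $p_i=\gamma_ip+k_if$ for certain functions $k_i$. From $p_{12}=p_{21}$ we get $k_1f_2-k_2f_1\in\spn(p,f)$, and so $k_1=k_2=0$. Thus $p$ is a multiple of a vector $a(u)$ that depends only on $u$.

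The circle with fixed $y$ spans $P_y=\spn(f,a,a')$. This space contains $a''$, and it varies with $y$. So $a''\in\spn(a,a')$, and $A:=\spn(a,a')$ is a fixed plane contained in all $P_y$. By Lemma~\ref{lem:key}c it contains no null vector, so it is Euclidean. After a M\"obius transformation, $A$ is a coordinate plane of $\R^{n+1}$, and the circles are orbits of its rotation group. By Remark~\ref{rmk:cont}, $M$ is invariant under this group.

Suppose that $x\in M$ is a fixed point. The group acts nontrivially on $T_xM$, so $A\subset T_xM$, and it acts trivially on the normal space. Then all forms in $S_x$ are invariant, which gives the contradiction $r\leq2$. Hence $M$ is obtained by rotating a compact connected analytic surface $M'$ in an open hemisphere.

As $\ip{f,a(u)}=0$, the leaves of $D$ are rotated copies of open subsets of $M'$. They contain infinitely many circular arcs through each point. They do not lie in 2-spheres, since $\alpha$ is injective on $S^2D$. So $M'$ is a Veronese surface by Theorem~\ref{thm:A}a, Theorem~\ref{thm:B} and Remark~\ref{rmk:cont}.
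\end{proof}

\begin{proposition}
\label{prp:twist}
If (\ref{eqn:arrow}) holds on an open set, then $M$ is M\"obius equivalent to a twisted cyclide.
\end{proposition}

\begin{proof}
We have $\dim V=7$. Put $D:=\ker\theta$. The cubic $\{\det H=0\}$ consists of the line of forms $\theta(c_1y_1+c_2y_2)$ and the smooth conic of forms $|y-\theta\eta|^2$ with $\eta\in S^1$. The kernels of the former run through the directions in $D$, and the kernels of the latter are transversal to $D$. By Lemma~\ref{lem:types} the curvature circles have type $(0,2)$ and $(0,1)$, respectively.

\emph{Step 1: a family of spheres.} By Lemma~\ref{lem:int}, $D$ is tangent to a local foliation by pieces of round 2-spheres. Let $s$ be a coordinate on the leaf space, let $\Lambda_s\subset V$ be the four-dimensional Lorentz space spanned by a leaf, and let $\delta\colon\Lambda_s\to V/\Lambda_s$ be the derivative of this family.

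If $\xi$ lies on the line, then $H_\xi|_D=0$ and so $\xi\perp\Lambda_s$. For $v\in D$ we have $\ip{\xi,\delta\,df(v)}=H_\xi(\partial_s,v)$, and this pairing between such $\xi$ and $v$ is nondegenerate. The vector $\delta f$ is nonzero and orthogonal to all these $\xi$. Hence $\delta$ has rank three.

The curvature circle of such a $\xi$ lies in the sphere of the leaf, and $\ip{\xi,\delta f}=0$ on it. So it spans the kernel of $\ip{\xi,\delta(\cdot)}$, which contains $\ker\delta$. By Lemma~\ref{lem:key}c it follows that no nonzero null vector lies in all $\Lambda_s$.

\emph{Step 2: the family is quadratic.} Now fix $(x,\xi)$ with $\xi$ on the conic, and let $C$, $P$, $W$, $Y$ and $F$ be as in \S\ref{sec:circles}. Let $Q_s\in S^2\Lambda_s$ be the inverse of the inner product of $\Lambda_s$, so that $Q_s\xi$ is the orthogonal projection of $\xi$ to $\Lambda_s$. The circle $C$ crosses each nearby leaf $s$ at a point $y$. The vector $Q_s\xi$ is orthogonal to $f(y)$ and $df(D_y)$, so it is a multiple of $f(y)$. It is not zero, since $H_\xi|_D\neq0$. In particular $Q_s(\xi,\xi)=0$. The same holds for all points of $Y$ near $\xi$, so each $Q_s$ belongs to the space $\mathcal{Q}$ of quadratic forms that vanish on $Y$.

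We claim that $Q\mapsto Q\xi$ is an isomorphism from $\mathcal{Q}$ to $(T_\xi Y)^\perp=P$. It is surjective, as its image contains an arc of $f(C)$. Up to scaling, $Y$ is a graph $\xi+w+\frac12b(w)+O(|w|^3)$ over $w\in W$ with values in $P$, where $\ip{b(w),F(t)}=B(t)(w,w)$. By Table~\ref{tab:types}, the equation $b(w)=0$ means that $q(t)\ip{z,w}^2+c\ip{u(t),w}^2=0$ for all $t$. As $q$ is not a square, this has no complex solution $w\neq0$. So the three components of $b$ form a regular sequence. They have no linear syzygy, and they are algebraically independent.

Suppose that $Q\in\mathcal{Q}$ and $Q\xi=0$, and expand $Q$ on the graph. The terms of order two, three and four show in turn that $Q$ vanishes on $W\times W$, on $W\times P$ and on $P\times P$. This proves the claim.

Hence there is a tensor $Q(t)\in\mathcal{Q}$, quadratic in $t$, such that
\begin{equation}
\label{eqn:Q}
Q(t)\xi=F(t)\neq0\quad\text{and}\quad Q(t)(\xi,\xi)=0\qquad\text{for all real }t\neq0 .
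\end{equation}
On an open set of $t$ it is a nonzero multiple of $Q_{s(t)}$, where $s(t)$ is the leaf through the point $[F(t)]$.

\emph{Step 3: the degrees.} We apply Lemma~\ref{lem:split} and write $Q(t)=\sum_{i,j=0}^3c_{ij}v_iv_j$. As $\delta$ has rank three, at most one $v_i$ is constant. So the degrees are $(1,1,1,1)$, $(0,1,1,1)$ or $(0,1,1,2)$. On the open set of $t$ above, the Gram matrix of the $v_i$ is proportional to the inverse of $(c_{ij})$.

In the first case $(c_{ij})$ is, up to sign, a constant Lorentz form. The vector $(\ip{\xi,v_i(t)})_i$ is linear in $t$ and null for this form. A Lorentz space has no null planes, so this vector vanishes for some real $t\neq0$, which contradicts (\ref{eqn:Q}).

Thus $v_0$ is constant, and it is not null by Step~1. This means that the block $\gamma:=(c_{ij})_{1\leq i,j\leq3}$ is invertible. If $\deg v_3=2$, then the last row of $\gamma$ vanishes. So the degrees are $(0,1,1,1)$, and $\gamma$ is constant. Completing squares, we obtain $Q(t)=\sum_{i,j=1}^3\gamma_{ij}v_iv_j-k(t)v_0^2$ for a quadratic form $k$.

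As $\delta$ is surjective, the seven vectors $v_0$, $v_i(1,0)$, $v_i(0,1)$ form a basis of $V$. If $\gamma$ were indefinite, then a constant combination of $v_1(t),v_2(t),v_3(t)$ would sweep out a null plane. So we may assume that $\pm Q(t)=\sum_{i=1}^3v_i^2-k(t)v_0^2$. By (\ref{eqn:Q}) we have $\sum_{i=1}^3\ip{\xi,v_i(t)}^2=k(t)\ip{\xi,v_0}^2$, and the two sides do not vanish for real $t\neq0$. Hence $k$ is positive definite, and we may assume that $k=|t|^2$.

\emph{Step 4: the inner product.} We identify $V$ with $\R v_0\oplus(\R^2\otimes\R^3)$ such that $\sum\eta_iv_i(t)=t\otimes\eta$. The Gram matrix shows that this sum is orthogonal, that $v_0$ is timelike, and that $\ip{t\otimes\eta,t\otimes\eta}=-\ip{v_0,v_0}|t|^2|\eta|^2$. We rescale the inner product such that $\ip{v_0,v_0}=-1$. By Remark~\ref{rmk:cont},
\[
M=\{t\otimes\eta\mid t\in S^1,\ \eta\in S^2\}.
\]
The quadratic forms that vanish on the tensors of rank one are spanned by the $2\times2$ minors. So after a rotation of $\R^3$, the inner product on $\R^2\otimes\R^3$ is $|X|^2+2\kappa(X_{11}X_{22}-X_{12}X_{21})$ with $-1<\kappa\leq0$. Write $t=e^{iu}$ and $\eta=(w,s)\in\CC\times\R$. In the linear coordinates $(\zeta_1,\zeta_2,\zeta_3)=(tw,t\overline w,ts)$ this form equals
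$\frac{1-\kappa}2|\zeta_1|^2+\frac{1+\kappa}2|\zeta_2|^2+|\zeta_3|^2$.
Hence $M$ is $K_\varphi$ with $\cos2\varphi=-\kappa$.
\end{proof}

\section{Flat normal bundles}
\label{sec:flat}

In this section we assume that $m=3$ and that $S_x$ is commutative on a nonempty open set, so that $r\leq3$ and the normal bundle is flat there. A hypersurface is \emph{Dupin} if each principal curvature is constant along its curvature leaves. Taut hypersurfaces are Dupin by Theorem~\ref{thm:A}b.

\begin{known}[Cecil--Ryan \cite{cr}, Pinkall \cite{pin1}; see also {\cite[Chapter~5]{lie}}]
\label{thm:C}
\leavevmode
\begin{parts}
\item A compact connected embedded Dupin hypersurface of $S^4$ with exactly two distinct principal curvatures at each point is M\"obius equivalent to a product of a round circle and a round 2-sphere.
\item A Dupin hypersurface of $S^4$ with three distinct principal curvatures, not necessarily compact, has a nonempty open subset that admits principal coordinates or is Lie equivalent to an open subset of Cartan's hypersurface.
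\end{parts}
\end{known}

\begin{lemma}
\label{lem:local}
Suppose that $r=3$, or that $r=2$ and an open subset of $M$ has three distinct principal curvatures and principal coordinates. Then up to a M\"obius transformation an open subset of $M$ is parametrized by a map $G$ as in (\ref{eqn:torus}), and its coordinate lines are arcs of curvature circles.
\end{lemma}

\begin{proof}
Let $X_1,X_2,X_3$ be the principal directions, and let $(n_k)$ be a parallel orthonormal normal frame of $M$ in $S^n$. We add $r-1$ orthogonal timelike unit vectors $\varepsilon_k$ to $V$. The space $\cN:=\spn(f,\,n_k+\varepsilon_k)$ is totally null, is orthogonal to $df(TM)$, and projects isomorphically onto $N_x$. Let $\cN_i\subset\cN$ be the hyperplane of vectors whose Hessian annihilates $X_i$. The derivative along $X_i$ of a section of $\cN$ outside $\cN_i$ is, modulo $\cN$, a nonzero multiple of $df(X_i)$. In particular it is spacelike.

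A general element of $\cN_i$ projects to a vector $\xi=\lambda_0f+\sum\lambda_kn_k$ whose curvature circle is locally an integral curve of $X_i$. Since $df$ and $dn_k$ are tangential, the coefficients are constant along this circle. Hence $\cN_i$ is constant along $X_i$.

We now construct three mutually orthogonal null curves $a_i(u_i)$ in $\R^{6,3}$ with spacelike derivatives. Suppose first that $r=3$. The line $\cN_1\cap\cN_2$ is constant along $X_1$ and $X_2$, so it is spanned by a curve $a_3(u_3)$, where $u_3$ is a local function with $du_3(X_3)\neq0$. We define $a_1$ and $a_2$ in the same way. Then $(u_1,u_2,u_3)$ are coordinates and $\cN=\spn(a_1,a_2,a_3)$. We put $Z:=\spn(\varepsilon_1,\varepsilon_2)$.

Suppose that $r=2$, with principal coordinates $u_i$. Choose generators $k_i$ of the lines $\cN_i$ that do not depend on $u_i$. They satisfy a relation $\sum\lambda_ik_i=0$ with nonzero coefficients. Write $k_3=A+A'$ with $A\in\cN_1$ and $A'\in\cN_2$. Then $\partial_1A=l_1A$ and $\partial_2A'=l'_2A'$, where $l:=\log|\lambda_1/\lambda_3|$ and $l':=\log|\lambda_2/\lambda_3|$, and where subscripts on $l$ and $l'$ denote derivatives. It follows that
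\[
\partial_1\partial_2k_3-l_1\partial_2k_3-l_2'\partial_1k_3+l_1l_2'k_3=l_{12}A+l'_{12}A' .
\]
If $l_{12}\neq l'_{12}$, then $\cN$ lies in $\spn(k_3,\partial_1k_3,\partial_2k_3,\partial_1\partial_2k_3)$. This space does not depend on $u_3$, so it contains the five-dimensional space $\cN+df(TM)$, which is absurd. Hence $\partial_i\partial_j\log|\lambda_i/\lambda_j|=0$ for all $i\neq j$, so the form $\sum\partial_i\log|\lambda_i|\,du_i$ is closed.

We divide the relation by the exponential of a primitive of this form. Then $\lambda_i$ does not depend on $u_i$, and we may assume that $k_1+k_2+k_3=0$. Now $\partial_3k_1=-\partial_3k_2$ depends only on $u_3$, and likewise for the other indices. Thus
\[
k_1=b_2-b_3,\qquad k_2=b_3-b_1,\qquad k_3=b_1-b_2
\]
for curves $b_i(u_i)$ in $\R^{5,2}$ with spacelike derivatives. We add an orthogonal plane spanned by null vectors $o$ and $e$ with $\ip{o,e}=1$, and put $a_i:=o+b_i-\frac12\ip{b_i,b_i}e$ and $Z:=\spn(\varepsilon_1,e)$. Then $\ip{a_i,a_j}=-\frac12\ip{b_i-b_j,b_i-b_j}=0$.

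In both cases $V=Z^\perp/(Z\cap Z^\perp)$, and $\spn(a_1,a_2,a_3)\cap Z^\perp$ is a line that represents $f$. The spaces $U_i:=\spn(a_i,a_i',a_i'')$, taken at a base point, have signature $(2,1)$ and are mutually orthogonal, so their sum is $\R^{6,3}$. The whole curve $a_i$ is orthogonal to the other two spaces, so it lies in the null cone of $U_i$.
\end{proof}

\begin{proposition}
\label{prp:torus}
The subspace $Z$ in Lemma~\ref{lem:local} is admissible, and $M$ is M\"obius equivalent to $T_Z$.
\end{proposition}

\begin{proof}
Let $\Omega_1\times\Omega_2\times\Omega_3$ be a product of arcs on which $G$ parametrizes an open subset of $M$. For $(u_2,u_3)\in\Omega_2\times\Omega_3$ we have $\mu_1\neq0$, and $u_1\mapsto G$ parametrizes a whole curvature circle. The nearby curvature circles are obtained by varying $u_2$ and $u_3$. So Lemma~\ref{lem:key}c and (\ref{eqn:torus}) give $\mu_2\mu_3\neq0$ for all $u_1$. The same holds with the indices permuted.

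In particular, each $a_i(u_i)$ is orthogonal to exactly one point $p_i(u_i)\in\PP(Z)$. For $\{i,j,k\}=\{1,2,3\}$ we have $\mu_k=0$ if and only if $p_i=p_j$. The image $I_i$ of $p_i$ consists of the points whose $i$-th component is not timelike, and it is disjoint from $p_j(\Omega_j)$ for $j\neq i$. Thus $I_i$ is a closed arc or a point, and in the second case it is disjoint from the other two. We have to show that the $I_i$ are always pairwise disjoint.

The set $\{\mu=0\}=\{p_1=p_2=p_3\}$ is empty if some $p_i$ is constant, and has dimension at most one otherwise. So its complement is connected, and $G$ maps this complement into $M$ by Remark~\ref{rmk:cont}.

Let $p\in I_1\cap I_2$, and suppose that $p$ does not span $Z\cap Z^\perp$. Choose a point $u$ with $p_1=p_2=p$ and $u_3\in\Omega_3$. There $\mu\neq0$ and $\mu_3=0$. Near $u$ there is a continuous function $c$ such that $\xi:=a_3+ca_1$ is orthogonal to $Z\cap Z^\perp$. It defines a bounded family of linear forms on $V$, and $\ip{\xi,G}=\ip{\xi,\partial_iG}=0$. Write $G=G_0f$ in $V$, where $G_0(u)\neq0$. At the nearby points with $\mu_1\mu_2\mu_3\neq0$ we have
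\[
\frac{H_\xi(\partial_3,\partial_3)}{g(\partial_3,\partial_3)}=\frac{-\mu_3/G_0}{\mu_3^2/G_0^2}=-\frac{G_0}{\mu_3}.
\]
This is unbounded, whereas $\alpha$ is bounded on the compact manifold $M$.

So two of the $I_i$ can only meet in a point $[e]$ such that $e$ spans $Z\cap Z^\perp$. Suppose that $I_1$ and $I_2$ do. Then both are arcs with endpoint $[e]$, so the first two components of $e$ have norm zero. As $e$ is null, the third has norm zero as well. Hence $[e]\in I_3$, and $I_3$ is also an arc. But three arcs of a circle through one point cannot pairwise meet in this point only. Therefore $Z$ is admissible, and $M=T_Z$ by Proposition~\ref{prp:models} and Remark~\ref{rmk:cont}.
\end{proof}

\section{Assembling the proofs}
\label{sec:proofs}

The statements of \S\ref{sec:intro} now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The models are taut and realize the listed values of $n$ by Proposition~\ref{prp:models}. Conversely, let $M$ be taut and substantial.

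Suppose that $S_x$ is commutative on a nonempty open set. If $r=1$, then $M=S^3$. If $r=3$, then $M$ is a torus $T_Z$ by Proposition~\ref{prp:torus}. If $r=2$, then $M$ is a hypersurface of $S^4$, and it has no umbilics by Theorem~\ref{thm:A}c. If it has two distinct principal curvatures everywhere, then Theorem~\ref{thm:C}a applies. Otherwise, by Theorem~\ref{thm:C}b and Proposition~\ref{prp:torus}, either $M$ is a torus $T_Z$, or an open subset of $M$ is Lie equivalent to an open subset of Cartan's hypersurface. Lie transformations act analytically on the unit tangent bundle of $S^4$. In this bundle the unit normal fields of the two hypersurfaces define compact connected analytic submanifolds, so the equivalence is global.

It remains to consider the case that $S_x$ is not commutative on a dense open set. If some curvature circle has type $(1,1)$, then $M$ is a weighted rotation group by Proposition~\ref{prp:quad} and Lemma~\ref{lem:weights}. If none has, then $M$ is a rotated Veronese surface or a twisted cyclide by Lemma~\ref{lem:shape}, Proposition~\ref{prp:rot} and Proposition~\ref{prp:twist}.
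\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rp3}]
Only the last model in Table~\ref{tab:main} is diffeomorphic to $\RP^3$. Its M\"obius classes are described by Lemma~\ref{lem:weights}; transposing or permuting the weight matrix clearly gives an isometric submanifold. The zero weights fill a block that is empty or, up to transposition, of size $1\times1$, $1\times2$ or $1\times3$. This leaves four, three, two and one parameters, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The hypothesis says that $r\geq\binom m2+2$. For each nonzero $v\in T_xM$, the forms in $S_x$ that annihilate $v$ therefore have codimension at most $m-2$ among the quadratic forms on $T_xM/\R v$. A linear space of singular real symmetric $k\times k$ matrices has codimension at least $k$ \cite{mes}. So the direction map is surjective, and by Sard's theorem it is a submersion somewhere. The first assertion now follows from Lemma~\ref{lem:types}a and Proposition~\ref{prp:quad}.

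For the second, take the product of a round circle with the Veronese embedding of $\RP^{m-1}$ into the traceless symmetric $m\times m$ matrices. It is substantial in a sphere of dimension $m(m+1)/2$. It is taut by Lemma~\ref{lem:crit}, and it is not diffeomorphic to $\RP^m$.
\end{proof}

\end{document}
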